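# Fullness of Degree Spectra of Relations on a Cone

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $R$ be an additional relation on a countable structure. Ash and Knight asked whether, under suitable effectiveness conditions, a relation which is not intrinsically $\Delta^0_\alpha$ takes every $\alpha$-CEA degree. On a cone, this was known for $\alpha=1$ (Harizanov) and $\alpha=2$ (Harrison-Trainor). We prove it for every countable ordinal $\alpha$. The base of the cone is explicit, and the relation has the prescribed degree without being joined with the oracle. It follows that, on a cone, the degree spectrum of an invariant relation has a greatest element, which is an iterate of the Turing jump. This answers a question of Montalbán. We also show that the usual effectiveness conditions do not suffice for the unrelativized statement, even for $\alpha=2$.

# 1. Introduction

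Let $\mathcal A$ be a countable structure and $R$ an additional relation on it. The *degree spectrum* of $R$ consists of the degrees of the images of $R$ in computable copies of $\mathcal A$. A *fullness* theorem says that if $R$ has no simple definition, then its spectrum contains all degrees of a certain kind.

The first such theorem is due to Harizanov [Har91]: under an effectiveness condition, a relation which is not intrinsically computable takes every c.e. degree. Ash and Knight [AK95] showed that the obvious generalization to $\Sigma^0_\alpha$ degrees fails. They gave relations which are not intrinsically $\Delta^0_\alpha$ but whose images all have $\alpha$-CEA degree. This led them to ask whether all $\alpha$-CEA degrees must occur. They obtained these degrees modulo a complete $\Delta^0_\alpha$ set [AK97], and Knight [Kni98] obtained them exactly when the free tuples of $R$ are sufficiently independent.

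Following a suggestion of Montalbán, Harrison-Trainor studied the question on a cone of Turing degrees, where effectiveness conditions disappear. He settled the second level.

**Theorem 1.1** (Harrison-Trainor [HT18, Theorem 5.1]). *Let $\mathcal A$ and $R$ be computable, with $R$ not intrinsically $\Delta^0_2$ on any cone. If $X\ge_T 0^{(\omega+1)}$ and $C$ is 2-CEA in $X$, then there is a copy $\mathcal B\le_T X$ of $\mathcal A$ with $R^{\mathcal B}\oplus X\equiv_T C$.*

He left open the cases $\alpha\ge3$. Later work on spectra on a cone [DHT24] concerns spectra inside the $\Delta^0_2$ degrees. Our main result covers every level.

**Theorem 1.2.** *Let $\alpha\ge1$ be a countable ordinal, and suppose that $R$ is not intrinsically $\Delta^0_\alpha$ on any cone. Let $Z$ compute $\mathcal A$, $R$, and a presentation of $\alpha$. If $X\ge_T Z^{(\alpha+\omega)}$ and $C$ is $\alpha$-CEA in $X$, then there is a copy $\mathcal B\le_T X$ of $\mathcal A$ with*
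$$R^{\mathcal B}\equiv_T C.$$

The examples of Ash and Knight relativize (see [HT18, Chapter 1]), so the class of $\alpha$-CEA degrees cannot be enlarged. For computable $\mathcal A$ and $R$, the single base $0^{(\omega)}$ works for all finite $\alpha$. Note also that we do not join $R^{\mathcal B}$ with $X$. This stronger conclusion was previously known only for $\alpha=1$ [HT18, Appendix A].

Montalbán asked whether, on a cone, the spectrum has a greatest element, and whether that element behaves as Martin's conjecture predicts (see [HT18, Chapter 6]). Both answers are yes.

**Corollary 1.3.** *Let $R$ be invariant, and let $\eta$ be least such that $R$ is intrinsically $\Delta^0_{1+\eta}$ on a cone. For all $\mathbf d$ on a cone, $\mathbf d^{(\eta)}$ is the greatest element of $\operatorname{dgSp}(\mathcal A,R)_{\le\mathbf d}$.*

One might hope to remove the oracle from Theorem 1.2 by assuming what Ash and Knight assume in [AK97]: that $\mathcal A$ is $\alpha$-friendly and that $\alpha$-free tuples can be found effectively. This is impossible.

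**Theorem 1.4.** *There are a rigid, 2-friendly computable structure $\mathcal A$ and a computable unary relation $R$ such that:*

1. *given $\bar c$, we can compute an element outside $R$ which is 2-free over $\bar c$, and we can compute witnesses to its freeness;*
2. *some 2-CEA degree is not in the degree spectrum of $R$.*

We briefly describe the proof of Theorem 1.2. As in [HT18], we approximate $C$ along a tree and use elements of $\mathcal B$ to mark the stages which appear to be true. When a stage turns out to be false, we change the isomorphism. The difficulty is that the back-and-forth relations which permit this change say nothing about $R$, so an abandoned marker may still look valid. Harrison-Trainor handles this with a game. We instead attach to each stage finitely many auxiliary relations. Each predicts how $R$ will look after one possible way of retreating. We then choose a marker which is visible to $R$ but to none of the predictions.

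Our use of true stages follows Montalbán [Mon14] and Csima and Harrison-Trainor [CHT17]. The backtracking in our approximation is modelled on the $\varepsilon$-substitution method (see [Asc10]). The auxiliary relations are reminiscent of the side conditions of Kumabe–Slaman forcing [SS99].

Chapter 2 fixes notation. Chapter 3 proves Theorem 1.2 and Corollary 1.3, and Chapter 4 proves Theorem 1.4. Chapter 5 lists some questions.

# 2. Preliminaries

## 2.1. Computability Theory

Whenever an ordinal $\alpha$ is used, we fix a presentation of it and work with oracles which compute that presentation.

**Definition 2.1.** A set $C$ is *$({<}\alpha)$-CEA in $X$* if
$$C\equiv_T X\oplus\bigoplus_{1\le\beta<\alpha}C_\beta,$$
where each $C_\beta$ is c.e. in $X\oplus\bigoplus_{1\le\gamma<\beta}C_\gamma$, by an index which $X$ computes from $\beta$. It is *$\alpha$-CEA in $X$* if it is $({<}\alpha+1)$-CEA in $X$.

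Up to Turing degree, this is the notion of Ash and Knight, with the uniformity made explicit. Suppose that $\alpha=1+\eta$. Taking each $C_\beta$ to be the jump of what precedes it shows that the complete $\Delta^0_\alpha(X)$ set $X^{(\eta)}$ is $({<}\alpha)$-CEA in $X$.

## 2.2. Computable Structure Theory

Our structures have domain $\omega$ and a computable relational language. We write $R^{\mathcal B}$ for the image of $R$ under an isomorphism $\mathcal A\to\mathcal B$. If $R$ is *invariant*, that is, preserved by automorphisms, the choice of isomorphism does not matter.

For tuples of the same length, $\bar a\le_0\bar b$ means that they satisfy the same atomic formulas involving equality and the first $|\bar a|$ relation symbols. For $\beta>0$, $\bar a\le_\beta\bar b$ means that for all $\gamma<\beta$ and $\bar d$ there is $\bar c$ with $\bar b\bar d\le_\gamma\bar a\bar c$.

We use the following standard facts [AK00, Chapter 15]. These relations are transitive, become stronger as $\beta$ increases, and are preserved by deleting corresponding entries. For $\beta\ge1$, $\bar a\le_\beta\bar b$ if and only if every infinitary $\Pi_\beta$ formula true of $\bar a$ is true of $\bar b$. Hence $\{\bar b:\bar a\le_\beta\bar b\}$ is defined in $\mathcal A$ by a $\Pi_\beta$ formula. A computable structure is *$\alpha$-friendly* if the relations $\le_\beta$, for $\beta<\alpha$, are uniformly c.e.

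**Definition 2.2.** A tuple $\bar a$ is *$\beta$-free over $\bar c$* for $R$ if for all $\gamma<\beta$ and $\bar d$ there are $\bar a',\bar d'$ such that $\bar c\bar a\bar d\le_\gamma\bar c\bar a'\bar d'$ and exactly one of $\bar a,\bar a'$ is in $R$.

## 2.3. Relativizing to a Cone

As in [HT18], let
$$\operatorname{dgSp}(\mathcal A,R)_{\le\mathbf d}=\{\deg(R^{\mathcal B})\vee\mathbf d:\mathcal B\cong\mathcal A,\ \mathcal B\le_T\mathbf d\}.$$
Call $R$ *$\Delta_\beta$-definable* if both $R$ and its complement have infinitary $\Sigma_\beta$ definitions with finitely many parameters. By the theorem of Ash, Knight, Manasse, and Slaman [AKMS89] and Chisholm [Chi90], this is equivalent to being intrinsically $\Delta^0_\beta$ on a cone. By Scott's theorem, every invariant relation is $\Delta_\beta$-definable for some countable $\beta$.

# 3. A “Fullness” Theorem for $\alpha$-CEA Degrees

We prove a slightly more general statement, which has additional content at limit ordinals.

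**Theorem 3.1.** *Let $\alpha\ge2$, and suppose that $R$ is not $\Delta_\beta$-definable for any $\beta$ with $1\le\beta<\alpha$. Let $Z$ compute $\mathcal A$, $R$, and the presentation of $\alpha$. If $X\ge_T Z^{(\alpha+\omega)}$ and $C$ is $({<}\alpha)$-CEA in $X$, then there is a copy $\mathcal B\le_T X$ of $\mathcal A$ with $R^{\mathcal B}\equiv_T C$.*

Theorem 1.2 is this statement applied to $\alpha+1$.

*Proof of Corollary 1.3.* If $X$ computes $\Sigma_{1+\eta}$ definitions of $R$ and its complement, then $R^{\mathcal B}\le_T X^{(\eta)}$ for all copies $\mathcal B\le_T X$. If $\eta=0$ we are done. Otherwise, apply Theorem 3.1 with $\alpha=1+\eta$ and $C=X^{(\eta)}$. ∎

For the rest of the chapter, fix data as in Theorem 3.1.

## 3.1. Approximating a $({<}\alpha)$-CEA Set

Let $D=\bigoplus_\beta C_\beta$, so that $C\equiv_T X\oplus D$. Code this join so that each $x\in\omega$ belongs to exactly one column $\beta$, its *rank* $\operatorname{rk}(x)$. For a partial function $\sigma:\omega\to2$, let $\sigma^{<\gamma}$ be its restriction to numbers of rank less than $\gamma$. We identify $D$ with its characteristic function.

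There is an $X$-c.e. set $W$ of pairs $(\tau,x)$, where $\tau$ is a finite partial function on numbers of rank less than $\operatorname{rk}(x)$, such that
$$x\in D\iff \tau\subseteq D\text{ for some }(\tau,x)\in W.$$
Let $W_t$ be the finite part of $W$ enumerated by stage $t$.

We define, computably in $X$, finite partial functions $\sigma_t$ and stages $p_\gamma(t+1)\le t$ for $1\le\gamma\le\alpha$. Write $s\preceq_\gamma t$ if $s$ is obtained from $t$ by applying $p_\gamma$ zero or more times. We abbreviate $p_\alpha$ and $\preceq_\alpha$ by $p$ and $\preceq$.

Let $\sigma_0=\varnothing$. At stage $t+1$ there are two cases.

**Correction.** Suppose that some $(\tau,x)\in W_t$ has $\tau\subseteq\sigma_t$ and $\sigma_t(x)=0$. Take the least such $x$, and let $\beta=\operatorname{rk}(x)$. Find the least $r$ such that $r+1\preceq_{\beta+1}t$ and stage $r+1$ guessed $x$. Set
$$\sigma_{t+1}=\sigma_r\cup\sigma_t^{<\beta}\cup\{(x,1)\},\qquad
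p_\gamma(t+1)=\begin{cases}t&\text{if }\gamma\le\beta,\\ r&\text{if }\gamma>\beta.\end{cases}$$
We say that stage $t+1$ *corrects* $x$.

**Guess.** Otherwise, let $x$ be least outside the domain of $\sigma_t$. Set $\sigma_{t+1}=\sigma_t\cup\{(x,0)\}$ and $p_\gamma(t+1)=t$ for all $\gamma$. We say that stage $t+1$ *guesses* $x$.

**Lemma 3.2.** *The approximation is well defined, and:*

1. *if $s\preceq_\gamma t$, then $\sigma_s^{<\gamma}\subseteq\sigma_t$;*
2. *if stage $t+1$ corrects a number of rank $\beta$, then $\sigma_{t+1}^{<\beta}=\sigma_t^{<\beta}$;*
3. *a number guessed at stage $t+1$ is at most $t$.*

*Proof.* We use induction on stages. Suppose that stage $t+1$ is to correct $x$, of rank $\beta$. Let $r+1\preceq_{\beta+1}t$ be least with $x\in\operatorname{dom}\sigma_{r+1}$. By (1), $\sigma_{r+1}(x)=0$. A correction at a stage $s$ never adds to $\sigma_{p_{\beta+1}(s)}$ a new value $0$ of rank $\beta$. Indeed, this follows from (2) if the corrected number has rank greater than $\beta$, and from the definition otherwise. So stage $r+1$ guessed $x$.

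Now $r\preceq_{\beta+1}t$, so $\sigma_r^{<\beta+1}\subseteq\sigma_t$. Also $x\notin\operatorname{dom}\sigma_r$. Thus $\sigma_{t+1}$ is a function, and (1) and (2) continue to hold. They are clear at a guess. For (3), every number in the domain of $\sigma_t$ was guessed by stage $t$, so this domain has at most $t$ elements. ∎

**Lemma 3.3.** *If $t_0<t_1<\cdots$ and $p_\beta(t_{i+1})=t_i$ for all $i$, then arbitrarily large numbers are guessed at the stages $t_i+1$.*

*Proof.* Suppose not. If $t_{i+1}\ne t_i+1$, then $t_{i+1}$ corrects a number $x$ of rank less than $\beta$ which was guessed at $t_i+1$. By Lemma 3.2(1), $x$ is not guessed at $t_j+1$ for any $j>i$. So there are only finitely many such $i$. Almost every stage is therefore some $t_i$, and only finitely many numbers are ever guessed.

List these numbers by increasing rank, and by size within each rank. View $\sigma_t$ as a word indexed by this list, over the alphabet $\text{undefined}<0<1$. A guess increases the word lexicographically.

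So does a correction of $x$. The values of smaller rank are unchanged. A number $y<x$ of the same rank as $x$ is in the domain of $\sigma_r$, because stage $r+1$ guessed $x$. Hence $\sigma_{t+1}(y)=\sigma_r(y)=\sigma_t(y)$. The value at $x$ changes from $0$ to $1$. As there are only finitely many words, we have a contradiction. ∎

Call $s$ *$\gamma$-correct* if $\sigma_s^{<\gamma}\subseteq D$.

**Lemma 3.4.** *Let $1\le\gamma\le\alpha$. If $s$ is $\gamma$-correct, then there is a $\gamma$-correct $t$ with $p_\gamma(t)=s$.*

*Proof.* We use induction on $\gamma$. Suppose first that $s+1$ corrects $x$. If $\operatorname{rk}(x)<\gamma$, the pair used in the correction shows that $x\in D$, although $\sigma_s(x)=0$. So $\operatorname{rk}(x)\ge\gamma$, and $t=s+1$ works.

Suppose that $s+1$ guesses $x$, and let $\beta=\operatorname{rk}(x)$. Again $t=s+1$ works unless $\beta<\gamma$ and $x\in D$. In that case $s+1$ is $\beta$-correct. By induction there are $\beta$-correct stages $s+1=t_0<t_1<\cdots$ with $p_\beta(t_{i+1})=t_i$.

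We claim that $s+1\preceq_{\beta+1}t_i$ fails for some $i$. Otherwise $\sigma_{t_i}(x)=0$ for all $i$. Fix $(\tau,x)\in W$ with $\tau\subseteq D$. By Lemma 3.3, some stage $t_i+1$ guesses a number so large that $(\tau,x)\in W_{t_i}$ and $\operatorname{dom}\tau\subseteq\operatorname{dom}\sigma_{t_i}$. Since $t_i$ is $\beta$-correct, $\tau\subseteq\sigma_{t_i}$. Then $t_i+1$ would have been a correction, which proves the claim.

Take the least $i$ with $s+1\not\preceq_{\beta+1}t_{i+1}$. Then $p_{\beta+1}(t_{i+1})\ne p_\beta(t_{i+1})$, so $t_{i+1}=t_i+1$ corrects some $y$ of rank exactly $\beta$. Since $t_i$ is $\beta$-correct, $y\in D$. Let $r=p(t_{i+1})$. The stages $r,r+1,s,s+1$ all lie on the $\preceq_{\beta+1}$-chain below $t_i$.

If $r>s$, then $s+1\preceq_{\beta+1}r\preceq_{\beta+1}t_{i+1}$, contrary to the choice of $i$. If $r<s$, then $r+1\preceq_{\beta+1}s$. This gives $\sigma_s(y)=0$, contrary to the $\gamma$-correctness of $s$. Thus $r=s$ and $y=x$. So $p_\gamma(t_{i+1})=s$, and
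$$\sigma_{t_{i+1}}=\sigma_s\cup\sigma_{t_i}^{<\beta}\cup\{(x,1)\}$$
shows that $t_{i+1}$ is $\gamma$-correct. ∎

**Corollary 3.5.** *There is a set $T=\{0=s_0<s_1<\cdots\}$ with $p(s_{h+1})=s_h$ for all $h$ and $X\oplus T\equiv_T C$.*

*Proof.* Using $X\oplus D$, search successively for $s_{h+1}$ with $p(s_{h+1})=s_h$ and $\sigma_{s_{h+1}}\subseteq D$. Lemma 3.4 shows that each search ends. The function $\sigma_{s_{h+1}}$ extends $\sigma_{s_h}$ and is defined at the least number where $\sigma_{s_h}$ is not. Hence $D=\bigcup_h\sigma_{s_h}\le_T X\oplus T$. ∎

## 3.2. Choosing the Markers

A *section* of $R$ is a relation obtained by substituting parameters for some variables and identifying others. Let $Q$ be a section of least arity $k$ which is not $\Delta_\beta$-definable for any $\beta<\alpha$. Then $k\ge1$, and $Q^{\mathcal B}\le_T R^{\mathcal B}$ in every copy. Call a $k$-tuple *new over $\bar c$* if its entries are distinct and do not occur in $\bar c$.

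The next lemma combines Barker's argument [Bar88] with a reduction of arity as in [HT18, Appendix A].

**Lemma 3.6.** *For every $\bar c$ and $1\le\beta<\alpha$, some tuple which is new over $\bar c$ is $\beta$-free over $\bar c$ for $Q$.*

*Proof.* Suppose not. For each new $\bar a$, take $\gamma<\beta$ and $\bar d$ witnessing that $\bar a$ is not free. The condition
$$\exists\bar y\ (\bar c\bar a\bar d\le_\gamma\bar c\bar x\bar y)$$
is $\Sigma_\beta$ over $\bar c$. It holds of $\bar a$, and $Q$ is constant on its solutions. Taking disjunctions gives $\Sigma_\beta$ definitions of the new tuples in $Q$ and of the new tuples outside $Q$.

Every other tuple satisfies one of finitely many equations $x_i=x_j$ with $i\neq j$, or $x_i=c_j$. On each of these sets, $Q$ is given by a section of smaller arity, which is $\Delta_\delta$-definable for some $\delta<\alpha$. So $Q$ is $\Delta_\delta$-definable for some $\delta<\alpha$, a contradiction. ∎

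A *family* is a finite indexed collection $\mathbf S=(S_i)_{i\in I}$ of $k$-ary relations on $\mathcal A$. These relations need not be definable. For a relation $S$ and a tuple $\bar a$, let
$$S[\bar a]=\{(i_1,\dots,i_k):(a_{i_1},\dots,a_{i_k})\in S\},$$
and let $\mathbf S[\bar a]=(S_i[\bar a])_{i\in I}$.

**Definition 3.7.** Let $\beta\ge1$, let $|\bar a|=|\bar b|$, and let $\mathbf S$ and $\mathbf U$ have the same index set. Write
$$(\bar a,\mathbf S)\to_\beta(\bar b,\mathbf U)$$
if for all $\gamma<\beta$ and $\bar c$ there is $\bar d$ such that $\bar a\bar c\le_\gamma\bar b\bar d$ and $\mathbf S[\bar a\bar c]=\mathbf U[\bar b\bar d]$.

Informally, we can move from $\bar a$ to $\bar b$, and $\mathbf S$ predicts what $\mathbf U$ will look like after the move. The relation $\to_\beta$ is transitive and implies $\mathbf S[\bar a]=\mathbf U[\bar b]$. It is preserved by decreasing $\beta$, by passing to initial segments of the tuples, and by passing to subfamilies.

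**Lemma 3.8.** *Let $\beta\ge1$, and let $Y$ be a set of tuples of length $|\bar a|$. Suppose that for all $\gamma<\beta$ and $\bar c$ there are $\bar b\in Y$ and $\bar d$ with $\bar a\bar c\le_\gamma\bar b\bar d$. For every family $\mathbf U$, there is a family $\mathbf S$ such that $\bar b$ and $\bar d$ can always be chosen to satisfy $\mathbf S[\bar a\bar c]=\mathbf U[\bar b\bar d]$ as well.*

*In particular, if $\bar b\le_\beta\bar a$, then for every $\mathbf U$ there is $\mathbf S$ with $(\bar a,\mathbf S)\to_\beta(\bar b,\mathbf U)$.*

*Proof.* The families with the same index set as $\mathbf U$ form a Cantor space. Let $K_{\gamma,\bar c}$ be the set of those $\mathbf S$ which work for $\gamma$ and $\bar c$. This set is clopen. It is nonempty because $\le_\gamma$ preserves equalities and inequalities. Given finitely many such sets, take the largest $\gamma$ and concatenate the tuples $\bar c$. The resulting set is contained in all of them. By compactness, some $\mathbf S$ lies in every $K_{\gamma,\bar c}$. For the last assertion, take $Y=\{\bar b\}$. ∎

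A relation *separates* two tuples if it contains exactly one of them. The next lemma is the key to the construction.

**Lemma 3.9.** *Let $1\le\beta<\alpha$. For every tuple $\bar b$ and family $\mathbf U$, there are a family $\mathbf S$ and disjoint tuples $\bar m_0\notin Q$ and $\bar m_1\in Q$, both new over $\bar b$, such that:*

1. *$(\bar b,\mathbf S)\to_\beta(\bar b,\mathbf U)$;*
2. *no member of $\mathbf S$ separates $\bar m_0$ and $\bar m_1$.*

*Proof.* Colour each $k$-tuple according to whether it belongs to $Q$ and to each member of $\mathbf U$. There are finitely many colours. Extend $\bar b$ to a tuple $\bar c$ so that every colour taken by a tuple new over $\bar b$ is taken by such a tuple with entries from $\bar c$.

By Lemma 3.6, choose $\bar m$ new and $\beta$-free over $\bar c$. Apply Lemma 3.8 to $\bar c\bar m$, with
$$Y=\{\bar c\bar m':Q\text{ separates }\bar m\text{ and }\bar m'\}.$$
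The resulting family $\mathbf S$ satisfies (1), as we see by deleting entries. Moreover, there is $\bar c\bar m'\in Y$ with
$$\bar c\bar m\le_0\bar c\bar m'\quad\text{and}\quad \mathbf S[\bar c\bar m]=\mathbf U[\bar c\bar m'].$$
The tuple $\bar m'$ is new over $\bar b$. Choose $\bar n$ of the same colour, new over $\bar b$, with entries from $\bar c$. Then $Q$ separates $\bar m$ and $\bar n$. On the other hand, for each index $i$,
$$\bar n\in S_i\iff\bar n\in U_i\iff\bar m'\in U_i\iff\bar m\in S_i.$$
Let $\bar m_0,\bar m_1$ be $\bar m,\bar n$ in the appropriate order. ∎

**Remark 3.10.** Let $H$ be the join of $Z$ and the relations $\le_\gamma$ for $\gamma<\alpha$. Each step in the recursive definition of $\le_\gamma$ adds two quantifiers. So $H\le_T Z^{(\alpha+m)}$ for some finite $m$, and $H^{(\omega)}\le_T X$.

In Lemmas 3.8 and 3.9, choose the leftmost family and the least tuples. These choices are uniformly arithmetical in $H$ and the inputs. Given $n$ and indices for the inputs relative to $H^{(n)}$, we can therefore use $X$ to find the tuples, a number $n'$, and an index for $\mathbf S$ relative to $H^{(n')}$.

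## 3.3. Basic Framework of the Construction

At stage $t$ we define a tuple $\bar a_t$ of $(2k+1)t$ distinct elements of $\mathcal A$. It is divided into blocks numbered $1,\dots,t$. Each block consists of two $k$-tuples followed by one further element. A relation *marks $s$ in $\bar a_t$* if it separates the two $k$-tuples in block $s$. We use the same terminology for any tuple of this length.

A *route from $t$* is a sequence $\pi=(t_0,\dots,t_m)$, with $m\ge0$, such that $t_0=t$ and $t_{j+1}\in\{t_j-1,p(t_j)\}$ for $j<m$. Its *end* is $e(\pi)=t_m$. Let $P_t$ be the finite set of routes from $t$. At stage $t$ we define a $k$-ary relation $Q_\pi$ for each $\pi\in P_t$. For the one-term route we always take $Q_{(t)}=Q$.

Let $L_t=\{\operatorname{rk}(x):x\le t\}$. We maintain the following conditions.

**(Diagram)** $\bar a_t\le_0\bar a_{t+1}\restriction|\bar a_t|$.

**(Extend)** $\bar a_{t+1}$ extends $\bar a_{p(t+1)}$.

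**(Predict)** If $\delta\in L_t$ and $s=p_{\delta+1}(t+1)$, then
$$\big(\bar a_{t+1}\restriction|\bar a_s|,\ (Q_{(t+1)^\frown\pi})_{\pi\in P_s}\big)\to_\delta\big(\bar a_s,\ (Q_\pi)_{\pi\in P_s}\big).$$

**(Mark)** For $\pi\in P_t$ and $1\le s\le t$, the relation $Q_\pi$ marks $s$ in $\bar a_t$ if and only if $s\preceq e(\pi)$.

For the one-term route, (Mark) says that $Q$ marks exactly the stages which currently appear true. For the other routes, it says that this will remain so after a retreat.

## 3.4. The Construction

*Construction.* Let $\bar a_0$ be empty. At stage $t+1$, let $r=p(t+1)$.

**Step One.** We define an injective tuple $\bar b$ extending $\bar a_r$, with $\bar a_t\le_0\bar b$, and a family $\mathbf U=(U_\pi)_{\pi\in P_r\cup P_t}$. For $\pi\in P_r$, we take $U_\pi=Q_\pi$. We ensure that, for all $\pi\in P_r\cup P_t$ and $1\le s\le t$,
$$U_\pi\text{ marks }s\text{ in }\bar b\iff s\preceq e(\pi).\tag{3.1}$$

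If $t+1$ is a guess, then $r=t$ and we take $\bar b=\bar a_t$.

Suppose that $t+1$ corrects $x$, of rank $\beta$. Let $t=t_0>\cdots>t_m=r$ be obtained by iterating $p_{\beta+1}$, and let $\rho=(t_0,\dots,t_{m-1})$. Since $x\le r$, we have $\beta\in L_{t_j-1}$ for every $j<m$. So (Predict) applies with $\delta=\beta$ at each step from $t_j$ to $t_{j+1}$. Restricting and composing gives
$$\big(\bar a_t\restriction|\bar a_r|,\ (Q_{\rho^\frown\pi})_{\pi\in P_r}\big)\to_\beta\big(\bar a_r,\ (Q_\pi)_{\pi\in P_r}\big).$$

Let $\gamma$ be the greatest element of $L_t\cup\{0\}$ below $\beta$. By Definition 3.7, we can choose $\bar b$ extending $\bar a_r$ such that
$$\bar a_t\le_\gamma\bar b\qquad\text{and}\qquad Q_\pi[\bar b]=Q_{\rho^\frown\pi}[\bar a_t]\quad(\pi\in P_r).$$
The routes $\pi$ and $\rho^\frown\pi$ have the same end. Thus (Mark) gives (3.1) for $\pi\in P_r$.

It remains to define $U_\pi$ for $\pi\in P_t$. If $\gamma>0$, use Lemma 3.8 to choose these relations so that
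$$\big(\bar b,(U_\pi)_{\pi\in P_t}\big)\to_\gamma\big(\bar a_t,(Q_\pi)_{\pi\in P_t}\big).\tag{3.2}$$
If $\gamma=0$, choose finite relations with $U_\pi[\bar b]=Q_\pi[\bar a_t]$. In either case (3.1) follows from (Mark).

**Step Two.** Apply Lemma 3.9 to $\bar b$ and $\mathbf U$, with the ordinal $\max L_t$. Obtain $\mathbf S$, $\bar m_0$, and $\bar m_1$. Set $Q_{(t+1)^\frown\pi}=S_\pi$ for $\pi\in P_r\cup P_t$.

Let $h$ be the number of proper $\preceq$-predecessors of $r$, and let $i=X(h)$. Set
$$\bar a_{t+1}=\bar b\,\bar m_i\,\bar m_{1-i}\,c,$$
where $c$ is the least element of $\mathcal A$ not occurring earlier in this tuple.

*End construction.*

**Lemma 3.11.** *The construction maintains all four conditions and is computable in $X$.*

*Proof.* (Diagram) and (Extend) follow from the choice of $\bar b$.

For (Predict), let $\delta\in L_t$. By Step Two, $(\bar b,\mathbf S)\to_\delta(\bar b,\mathbf U)$. If $p_{\delta+1}(t+1)=r$, restrict this to $\bar a_r$ and $P_r$. Otherwise $t+1$ corrects a number of rank $\beta>\delta$, and $p_{\delta+1}(t+1)=t$. Then $1\le\delta\le\gamma$, so we may restrict to $P_t$ and compose with (3.2).

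For (Mark), first consider a route $(t+1)^\frown\pi$. We have $S_\pi[\bar b]=U_\pi[\bar b]$, so (3.1) handles the blocks $s\le t$. By Lemma 3.9(2), $S_\pi$ does not mark $t+1$, as required.

Now consider the one-term route. The relation $Q$ marks $t+1$. Since $Q=U_{(r)}$, it marks $s\le t$ exactly when $s\preceq r$. This is equivalent to $s\preceq t+1$.

Finally, by Remark 3.10, $X$ can maintain an index for each $Q_\pi$ relative to a finite jump of $H$. It can then carry out all of the searches. ∎

*Proof of Theorem 3.1.* Take $T$ from Corollary 3.5, and let $F=\bigcup_{s\in T}\bar a_s$. By (Extend), $F$ is an injection $\omega\to\mathcal A$. It is onto because each block ends with the least unused element. Let $\mathcal B$ be the pullback of $\mathcal A$ along $F$.

By (Diagram), $\bar a_t\le_0F\restriction|\bar a_t|$ for every $t$. Hence $\mathcal B\le_T X$. Also $F\le_T X\oplus T$, so $R^{\mathcal B}\le_T C$.

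Conversely, apply (Mark) to the one-term routes at stages in $T$. For $s\ge1$, it shows that $Q^{\mathcal B}$ separates the two tuples in block $s$ exactly when $s\in T$. The positions of the blocks are computable, so $T\le_T Q^{\mathcal B}$. Moreover, the first tuple of block $s_{h+1}$ is in $Q^{\mathcal B}$ exactly when $h\in X$. Thus
$$C\equiv_T X\oplus T\le_T Q^{\mathcal B}\le_T R^{\mathcal B}.\qquad∎$$

# 4. A Counterexample Without the Cone

We now prove Theorem 1.4. We first fix a structure whose copies are easy to describe. We then build the relation so that a coding pattern, once abandoned, reappears when the same kind of change is made again.

## 4.1. The Structure

Let $G$ be the group of finitely supported functions $\omega\to\mathbb Z$. A *node* of *level* $n$ is an element $z\in G^n$, viewed as a matrix with rows $0,\dots,n-1$. We write $|z|=n$. If a matrix $w$ has at least $|z|$ rows, then $z+w$ means $z+(w\restriction|z|)$. Inequalities between matrices are entrywise.

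The structure $\mathcal A$ consists of the nodes together with *flags*. A node $z$ has one flag of *kind* $(n,e,m)$ whenever $n<|z|$ and $z(n,e)\le m$. The basic relations are:

- the set of nodes, each level, and the initial segment relation;
- for each node $g$, the relation $\{(z,z+g):|z|=|g|\}$;
- for each kind, the relation joining flags of that kind to their nodes.

This structure is computable. It is rigid because the kinds of its flags determine a node. *Translation by $h$* sends a node $z$ to $z+h$. It sends a flag on $z$ to the flag of the same kind on $z+h$, if there is one.

**Lemma 4.1.** *We have $\bar a\le_1\bar b$ if and only if $\bar b$ is a translate of $\bar a$ by some $h\ge0$. In particular, $\mathcal A$ is 2-friendly.*

*Proof.* Suppose that every existential formula true of $\bar b$ is true of $\bar a$. Such formulas specify levels, kinds, and differences between initial segments of the nodes involved. So $\bar b$ is a translate of $\bar a$ by some $h$, whose relevant rows are determined by a longest node $z$ involved in $\bar a$. Every kind of flag on $z+h$ also occurs on $z$, so these rows are nonnegative.

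Conversely, if $h\ge0$, then translation by $-h$, padded with zero rows, embeds $\mathcal A$ into itself and takes $\bar b$ to $\bar a$. The criterion is decidable. ∎

We build a computable set $S$ of nodes and let $R$ be its complement in $\mathcal A$. Writing $\mathbf 0^n$ for the zero node of level $n$, we ensure:

$(*)$ Every $\mathbf 0^n$ is in $S$, and $\mathbf 0^n{}^\frown g\notin S$ whenever $g\ge0$ is nonzero.

This gives part (1) of Theorem 1.4. Given $\bar c$, let $n$ bound the levels of the nodes involved. Then $\mathbf 0^{n+1}$ is 2-free over $\bar c$. Indeed, given $\bar d$, choose a column $e$ not mentioned by any flag in $\bar d$. Translate by the matrix whose only nonzero entry is a $1$ at $(n,e)$. This fixes $\bar c$ and moves $\mathbf 0^{n+1}$ out of $S$.

Let $\mathcal B$ be a computable copy of $\mathcal A$. Computably choose an infinite path through its nodes, and let $f\in G^\omega$ be the corresponding path in $\mathcal A$. The flags show that $\{(n,e,m):f(n,e)\le m\}$ is c.e. Using the path to give coordinates to the nodes of $\mathcal B$, we get
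$$R^{\mathcal B}\equiv_T S_f,\qquad\text{where }S_f=\{z:z+f\in S\}.$$
It therefore suffices to build a 2-CEA set $C$ meeting the following requirement for each c.e. set $W$ and pair of functionals $\Phi,\Psi$.

$\mathcal R_{W,\Phi,\Psi}$: There is no $f\in G^\omega$ such that $W=\{(n,e,m):f(n,e)\le m\}$, $\Psi^C=S_f$, and $\Phi^{S_f}=C$.

## 4.2. The Construction

We enumerate even numbers into $C$. For odd $x$, we may declare that $x\in C$ as long as a specified even number is not in $C$. Thus $C$ is 2-CEA.

Order the requirements by priority. At stage $s$, the strongest of the first $s$ requirements which can proceed does so, and all weaker ones are initialized. We then decide whether the $s$th node is in $S$. It enters $S$ exactly when it is a zero node or an active *instruction* puts it in. Initialization cancels a requirement's instructions and restarts it, without changing $C$.

A *large* number exceeds all numbers used so far, including uses of computations and the levels and nonzero columns of all nodes considered. A node $p$ is *displayed* if currently $\Psi^C(-p)=1$. For a node $q$, a computation $\Phi^{S_q}(y)$ converges only if each queried node $d$ has $|d|\le|q|$ and $S(d+q)$ has been decided.

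*Construction.* The requirement $\mathcal R_{W,\Phi,\Psi}$ begins with three steps.

1. Choose a large $\ell$. Wait for a displayed node $p$ of level $\ell$.
2. Choose a large odd $x$. Wait until $\Phi^{\Psi^C}(x)=0$. Let $N$ bound the levels of the nodes queried by $\Phi$.
3. Choose a large $\ell_0>N$. Wait for a displayed $p_0\supseteq p$ of level $\ell_0$ with $\Phi^{S_{p_0\restriction N}}(x)=0$. Choose a large $M_0$.

It then performs rounds $i=0,1,\dots$ as follows.

4. Wait until $(n,e,p_i(n,e))\in W$ for all $n<\ell_i$ and $e<M_i$.
5. Choose a large even $u_i$, and declare that $x\in C$ as long as $u_i\notin C$. Wait for one of the following.
   - (a) Some $(n,e,m)\in W$ has $n<\ell_i$ and $m<p_i(n,e)$.
   - (b) There is a node $q_i\supseteq p$ of level at least $\ell_i$ with two properties. First, $h_i=(q_i\restriction\ell_i)-p_i$ is nonnegative and vanishes in the columns below $M_i$. Second, $\Phi^{S_{q_i}}$ agrees with $C$ on $x,u_0,\dots,u_i$.

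   Then enumerate $u_i$, which removes $x$ from $C$. In case (a), stop. In case (b), let $D_i$ be the set of nodes queried in these computations, and let $n_i$ be the first nonzero row of $h_i$.
6. Choose a large $\ell_{i+1}$. Wait for a displayed $p_{i+1}\supseteq p_i$ of level $\ell_{i+1}$. Then choose a large $M_{i+1}$, issue instruction $i$, and begin the next round.

In step 5(b), the row $n_i$ exists and satisfies $\ell\le n_i<N$. This is because $q_i$ and $p_0$ both extend $p$ but give different values of $\Phi(x)$.

A node $z$ *matches instruction $i$* if $|z|\le|q_i|$ and $n_i$ is the first row of $z$ with a nonzero entry in a column $\ge M_{i+1}$. Write $z^M$ for the result of setting all columns $\ge M$ to zero. The instruction puts a matching $z$ into $S$ if
$$z^{M_{i+1}}=d+p_{i+1}\quad\text{for some }d\in D_i\text{ with }d+q_i\in S,$$
and keeps it out otherwise. If a node matches several active instructions, the earliest takes precedence.

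*End construction.*

No node matching an instruction has been decided when that instruction is issued. Instruction $i$ concerns only levels in $(\ell,|q_i|]$. Hence active instructions of different requirements concern disjoint sets of levels.

**Lemma 4.2.** *Condition $(*)$ holds.*

*Proof.* Zero nodes match no instruction, so they enter $S$. Suppose that $\mathbf 0^n{}^\frown g$, with $g\ge0$ nonzero, is the first node of this form to enter $S$. Say it enters by instruction $i$. Then $n=n_i$, and there is $d\in D_i$ with $d+q_i\in S$ and $d+p_{i+1}=\mathbf 0^n{}^\frown g'$ for some $g'\ge0$. But
$$d+q_i=\mathbf 0^n{}^\frown(g'+h_i(n))$$
has the forbidden form and entered $S$ earlier. ∎

**Lemma 4.3.** *Between initializations of a requirement, the numbers $n_i$ are distinct.*

*Proof.* Let $j$ be least such that $n_j=n_i$ for some $i<j$. We have $\Phi^{S_{q_i}}(u_i)=0$ and $\Phi^{S_{q_j}}(u_i)=1$. So there is a node $d$, queried in both computations, for which $S$ differs on
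$$z=d+q_j\quad\text{and}\quad z'=d+q_i.$$
The nodes $q_i$ and $q_j$ agree below row $n_i$, so $n_i<|d|\le|q_i|$.

Now $z=d+p_{i+1}+h_j$. The node $d+p_{i+1}$ vanishes in the columns $\ge M_{i+1}$, while $h_j$ vanishes in the other columns. Thus $z$ matches instruction $i$, and $z^{M_{i+1}}=d+p_{i+1}$. If $z$ matched no earlier instruction, we would have $S(z)=S(z')$.

So let $l<i$ be least such that $z$ matches instruction $l$. Row $n_i$ of $z$ has a nonzero entry in a column $\ge M_{l+1}$, so $n_l\le n_i$. By the minimality of $j$, $n_l<n_i$. Also $|d|\le|q_l|<\ell_i$, so
$$z-z'=(h_j-h_i)\restriction|d|.$$
Hence $z$ and $z'$ agree in the rows below $n_i$ and in the columns below $M_i$.

Both nodes have a nonzero entry in row $n_l$ and a column $\ge M_{l+1}$. Whether they match an instruction $l'\le l$ therefore depends only on their level and their rows up to $n_l$. So $l$ is also the earliest instruction matched by $z'$. Since $M_{l+1}\le M_i$, this instruction gives $S(z)=S(z')$, a contradiction. ∎

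Since every $n_i$ is less than $N$, each requirement acts finitely often between initializations. By induction on priority, each acts finitely often altogether. In particular, the approximation to $C$ converges pointwise.

**Lemma 4.4.** *Every requirement is met.*

*Proof.* Suppose that $f$ violates a requirement, and consider its run after its last initialization. For every $n$, the node $f\restriction n$ is eventually displayed forever, since $\mathbf 0^n\in S$.

Call a level *clean* if its only node in $S$ is the zero node. If a node $q$ on a clean level is displayed forever, then $-q+f\in S$, so $q\subset f$.

Step 1 ends. The computation displaying $p$ is preserved, and level $\ell$ is clean, so $p\subset f$. Step 2 ends because $\Phi^{\Psi^C}=C$. Step 3 ends because, while we wait there, the computation from step 2 is preserved, and so $f\restriction\ell_0$ eventually qualifies.

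Suppose that the run remains forever at step 4 or step 6 of round $i$, or stops at 5(a). The computation displaying $p_i$ is then permanently valid. In the last two cases, it was restored when $x$ left $C$, since $u_i$ lies above its use. Instruction $i$ is never issued, so level $\ell_i$ is clean. Thus $p_i\subset f$. But then the wait at step 4 ends, case 5(a) cannot occur, and $f\restriction\ell_{i+1}$ ends the wait at step 6.

Finally, suppose that the run waits forever at step 5. Since (a) never occurs, $f\restriction\ell_i\ge p_i$. By step 4, equality holds in the columns below $M_i$. As $\Phi^{S_f}=C$, a sufficiently long initial segment of $f$ eventually satisfies (b).

The run therefore performs infinitely many rounds, contrary to Lemma 4.3. ∎

This proves Theorem 1.4.

# 5. Further Questions

Theorem 1.4 shows that the usual effectiveness conditions cannot replace the oracle in Theorem 1.2. We have not determined the best possible base. Our construction spends finitely many additional jumps at each stage, which accounts for the $\omega$ in $Z^{(\alpha+\omega)}$.

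**Question 5.1.** For finite $\alpha\ge2$, can the base in Theorem 1.2 be lowered to a finite jump of $Z$?

The proof of Theorem 1.4 uses both reductions between $C$ and $R^{\mathcal B}$, and the degree it omits is $\Delta^0_2$. It does not address the greatest 2-CEA degree.

**Question 5.2.** Let $\mathcal A$ be 2-friendly and $R$ computable, and suppose that 2-free tuples can be found effectively over every tuple. Must $\mathbf 0''$ be in the degree spectrum of $R$?
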